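\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}
\title{Optimal speedup in quantum search is governed by diffraction at a circular aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em
Let programs run in coherent superposition, the successful ones having an unknown total probability $p$. Here the optimal tradeoff between running time and detection probability is determined for $p\to0$. The rescaled running time of an optimal search is distributed like the transverse momentum of a particle behind a circular aperture. In particular, the least possible mean number of queries is $\nu/(2\sqrt p)$ to leading order, where $\nu=2.006119\ldots$ is the lowest eigenvalue of $\sqrt{-\Delta}$ in the unit disc. This improves on the best previous algorithm and is matched by a lower bound for all quantum algorithms. A quadratic speedup for all $p$ is shown to exclude an exponential decay of the probability of non-detection. For known $p$, the constant $(\pi+2)/8$ is proved optimal.
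}
\end{abstract}
\clearpage

Early work on quantum parallelism asked whether its gain is cancelled by the small probability of each computational path. Svozil \cite{svozil} identified the paths through a cascade of $n$-port beam splitters with the words of a prefix code. He observed that a program of length $l$ is executed with probability $n^{-l}$, and concluded that nothing is gained on average. That argument leaves out repeated interference between the paths. If the successful programs have total probability $p$, amplitude amplification \cite{grover,bbht} finds one in $O(1/\sqrt p)$ steps, even when $p$ is unknown. This order is optimal \cite{bbbv,bbht}. For one solution and a fixed number of steps, the best detection probability is known exactly \cite{zalka}.

Less is known about devices which decide for themselves when to stop. For unknown $p$, Mizel \cite{mizel} proposed a gradually weakening damping, and an optimized restart schedule with mean cost $1.1341/\sqrt p$ has been reported \cite{senge}. The closest work, and the best result known to me, is that of Fang and Heunen \cite{fh}. Using weak measurements, they obtain a mean of about $1.01/\sqrt p$ for unknown $p$, and $(\pi+2)/(8\sqrt p)$ for known $p$. They optimize within particular families of schedules and leave global optimality open.

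Both problems are solved below, for arbitrary quantum algorithms. For unknown $p$ the constant is $1.0030595\ldots$. The numerical gain over \cite{fh} is less than one percent. The main advance is that this value is optimal, and that the same method gives the optimum for every moment and every deadline, as well as the possible tails of the running time.

Consider a prefix code over $n$ symbols with word lengths $l_j$. After adding unsuccessful dummy programs, one may assume equality in the Kraft inequality $\sum_j n^{-l_j}\le1$. Let $X$ be the unknown set of successful programs and $\Pi$ the projector onto their paths. The state leaving the beam splitters and its success probability are
\begin{equation}
\ket s=\sum_j n^{-l_j/2}\ket j\ ,\qquad
p=\sum_{j\in X}n^{-l_j}=\sin^2\theta\ ,\qquad 0\le\theta\le\frac\pi2\ .
\end{equation}
One parallel processing step, or {\em query}, applies $O=1-2\Pi$, possibly controlled by an auxiliary system. All operations which do not depend on $X$ are free, including measurements. A {\em search} is a device which stops only by naming a member of $X$. Its running time $T$ is the number of queries made, with $T=\infty$ if it never stops. For $N$ programs of equal length, $M$ of them successful, this is the usual search problem with $p=M/N$.

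The answer will be expressed in optical terms. An {\em aperture} is a real, rotation invariant function $\psi\in L^2(\mathbb R^2)$ of norm one which vanishes outside the unit disc. Its diffraction amplitude is
\begin{equation}
h(x)=\int_{-1}^1u(y)e^{-ixy}\,dy\ ,\qquad
u(y)=\frac1{\sqrt{2\pi}}\int\psi(y,y')\,dy'\ .
\label{e:h}
\end{equation}
Here $u\in L^2$ is real and even and vanishes for $|y|\ge1$, and $h^2\le1/2$ by the Cauchy--Schwarz inequality. The Fourier transform of $\psi$ is $h(|\xi|)/\sqrt{2\pi}$. Hence the modulus $K$ of the momentum has the probability density
\begin{equation}
x\,h(x)^2\ ,\qquad x>0\ .
\end{equation}
Conversely, let $h$ be even, entire and real on the real axis, with
\begin{equation}
|h(\zeta)|\le Ce^{|{\rm Im}\,\zeta|}\ ,\qquad \int_0^\infty x\,h(x)^2\,dx<\infty\ .
\label{e:pw}
\end{equation}
Then $h$ is a multiple of the amplitude of an aperture. Indeed, $h(\sqrt{\xi\cdot\xi})$ is entire on $\mathbb C^2$, and $|{\rm Im}\sqrt{\xi\cdot\xi}|\le|{\rm Im}\,\xi|$. By the Paley--Wiener--Schwartz theorem \cite{hormander}, its inverse Fourier transform is supported in the unit disc.

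Which stopping statistics can a quantum device have? Suppose that each of $N$ programs is independently successful with probability $p$, and let $P_t(p)$ be the probability of stopping after exactly $t$ queries. The amplitudes at that time have degree at most $t$ in the indicator variables of $X$ \cite{beals}. So $P_t$ is a polynomial, and
\begin{equation}
\deg P_t\le2t\ ,\qquad P_t\ge0\quad\mbox{and}\quad\sum_tP_t\le1\quad\mbox{on }[0,1]\ .
\label{e:kraft}
\end{equation}
Like the Kraft inequality, this necessary condition has a converse.

\begin{quote}
{\bf (I)} {\em Let $P_t=p\,g_t+f_t$, $t\ge1$, satisfy (\ref{e:kraft}), where the polynomial $g_t$ has degree at most $2t-2$ and is nonnegative on $\mathbb R$, and $f_t\ge0$ on $[0,1]$. Then there is a device which, for every code and every $X$, reports ``found'' after exactly $t$ queries with probability $p\,g_t(p)$, and ``abort'' with probability $f_t(p)$. On ``found'' it delivers the state $\Pi\ket s/\sqrt p$.}
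\end{quote}

The proof adapts the degree reduction of quantum signal processing \cite{qsp} to outputs which leave at different times. Put $z=1-2p=\cos2\theta$ and $\ket d=O\ket s-z\ket s$. Then $\ket d$ is orthogonal to $\ket s$ and has squared norm $1-z^2$. For scalars $A$ and $B$,
\begin{equation}
O\bigl(A\ket s+B\ket d\bigr)=\bigl(z(A-zB)+B\bigr)\ket s+(A-zB)\ket d\ .
\label{e:O}
\end{equation}
Say that $\Psi={\bf A}(z)\otimes\ket s+{\bf B}(z)\otimes\ket d$ has {\em order} $t$ if ${\bf A}$ and ${\bf B}$ are polynomials of degrees at most $t$ and $t-1$, with coefficients ${\bf A}_i$, ${\bf B}_i$ in a real auxiliary space. Its squared norm is the polynomial
\begin{equation}
|{\bf A}|^2+(1-z^2)|{\bf B}|^2\ .
\label{e:norm}
\end{equation}
By the Markov--Luk\'acs theorem \cite{szego}, every polynomial of degree at most $2t$ which is nonnegative on $[-1,1]$ has this form, even with scalar ${\bf A}$ and ${\bf B}$. For auxiliary vectors ${\bf a}$, ${\bf b}$ of length one or zero, define the unitary involutions
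\begin{equation}
Q_{\bf a}=1-2\proj{\bf a}\otimes\Pi\ ,\qquad
R_{\bf b}=1-2\proj{\bf b}\otimes\proj s\ .
\end{equation}
The first costs one query and the second is free.

Suppose that $\Psi$ has order $t\ge1$, while (\ref{e:norm}) has degree at most $2t-2$. Then $Q_{\bf a}R_{\bf b}\Psi$ has order $t-1$ for suitable ${\bf a}$ and ${\bf b}$. To see this, note that the coefficient of $z^{2t}$ gives $|{\bf A}_t|=|{\bf B}_{t-1}|$. Take ${\bf b}$ along ${\bf A}_t-{\bf B}_{t-1}$, or zero if this difference vanishes. After applying $R_{\bf b}$, both leading coefficients equal one vector ${\bf v}$. The coefficient of $z^{2t-1}$ now gives
\begin{equation}
{\bf v}\cdot({\bf A}_{t-1}-{\bf B}_{t-2})=0\ ,
\end{equation}
where ${\bf B}_{-1}=0$. Take ${\bf a}$ along ${\bf v}$, or zero if ${\bf v}=0$. The part of the state orthogonal to ${\bf a}$ already has order $t-1$, and $Q_{\bf a}$ leaves it alone. For the components $A$, $B$ along ${\bf a}$, the two highest coefficients of $A-zB$ cancel. By (\ref{e:O}), the query lowers their order to $t-1$ as well.

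Now write $g_t=v_{t1}^2+v_{t2}^2$ with real polynomials of degree at most $t-1$, and $f_t=A^2+(1-z^2)B^2$ as above. With orthonormal auxiliary vectors ${\bf e}_0$, ${\bf e}_{ti}$, the desired output at time $t$ is
\begin{equation}
\Phi_t=(v_{t1}{\bf e}_{t1}+v_{t2}{\bf e}_{t2})\otimes\Pi\ket s+{\bf e}_{t3}\otimes(A\ket s+B\ket d)\ .
\end{equation}
Since $2\Pi\ket s=(1-z)\ket s-\ket d$, it has order $t$ and squared norm $P_t$.

Put $S_t=1-P_1-\dots-P_t$ and fix a horizon $H$. Choose $\Psi_H$ along ${\bf e}_0$, of order $H$ and squared norm $S_H$, and work backwards. Suppose that $\Psi_t$ has order $t$ and squared norm $S_t$, and involves only ${\bf e}_0$ and the ${\bf e}_{ri}$ with $t<r\le H$. Then $\Psi_t+\Phi_t$ has squared norm $S_{t-1}$, whose degree is at most $2t-2$. The reduction therefore gives
\begin{equation}
\Psi_t+\Phi_t=R_{{\bf b}_t}Q_{{\bf a}_t}\Psi_{t-1}\ ,
\end{equation}
with $\Psi_{t-1}$ of the same kind. Finally $\Psi_0={\bf c}\otimes\ket s$ for a unit vector ${\bf c}$. The device starts in $\Psi_0$. In step $t$ it applies $R_{{\bf b}_t}Q_{{\bf a}_t}$ and measures whether the auxiliary system is in ${\bf e}_{t1}$ or ${\bf e}_{t2}$ (found), in ${\bf e}_{t3}$ (abort), or orthogonal to all three (continue). This realizes (I) up to time $H$.

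To remove the horizon, let $H\to\infty$ along a subsequence on which all inner products among ${\bf c},{\bf a}_t,{\bf b}_t,{\bf e}_{ti}$ converge. The limits form a positive semidefinite matrix, so they are the inner products of vectors in $\ell^2$. The unnormalized state of the program register on outcome ${\bf e}_{ti}$ depends polynomially on finitely many of these inner products, and it is the same for all $H\ge t$. It is thus unchanged in the limit, which proves (I).

Designing a search is thereby reduced to choosing polynomials, and every aperture supplies a choice.

\begin{quote}
{\bf (II)} {\em For every aperture there is a search, using no knowledge of $p$, such that the law of $T$ depends only on $p$, and $2T\sqrt p\to K$ in distribution as $p\to0$. Moreover, $\E(2T\sqrt p)^\alpha\to\E K^\alpha$ for every $\alpha>0$ for which $\E K^\alpha$ is finite.}
\end{quote}

The construction uses Lewitan's periodization in the form of a Zak transform \cite{lewitan}. For $\tau>0$ and $|y|<1$ let
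\begin{equation}
Z=\frac2\tau\sum_{m\in\mathbb Z}u\Bigl(\frac{2m+y}\tau\Bigr)e^{-2im\theta}\ .
\label{e:Z}
\end{equation}
Put $\theta_j=\theta+j\pi$. The functions $e^{i\theta_jy}$, $j\in\mathbb Z$, are an orthonormal basis for the measure $dy/2$ on $(-1,1)$. Computing the coefficients of $Z$ by the substitution $y'=(2m+y)/\tau$ in (\ref{e:Z}), one finds
\begin{equation}
Z=\sum_{j\in\mathbb Z}h(\tau\theta_j)\,e^{i\theta_jy}\ .
\label{e:Z2}
\end{equation}
Let $I_1=(0,1]$ and $I_t=(2t-3,2t-1]$ for $t\ge2$, and define
\begin{equation}
g_t=\int_{I_t}\!\tau\,d\tau\int_{-1}^1({\rm Re}\,Z)^2\,\frac{dy}2\ ,\qquad
f_t=p\int_{I_t}\!\tau\,d\tau\int_{-1}^1({\rm Im}\,Z)^2\,\frac{dy}2\ .
\end{equation}
For $\tau\in I_t$, only terms with $|m|\le t-1$ occur in (\ref{e:Z}). The squares of their coefficients have total integral $2\|u\|^2/\tau$ against $dy/2$, so the integrals converge. Moreover, ${\rm Re}\,Z$ is a real polynomial in $p$ of degree at most $t-1$, and $({\rm Im}\,Z)^2$ is one of degree at most $2t-2$. Thus $g_t$ and $f_t$ have the degrees and signs required in (I).

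All $P_t$ vanish at $p=0$. For $p>0$, Parseval's identity and the partial fraction expansion of $1/\sin^2\theta$ give
\begin{equation}
P_t=\sum_j\frac{\sin^2\theta}{\theta_j^2}\,\Pr\Bigl(\frac K{|\theta_j|}\in I_t\Bigr)\ ,\qquad
\sum_j\frac{\sin^2\theta}{\theta_j^2}=1\ .
\label{e:unity}
\end{equation}
Hence $\sum_tP_t=1$, and (I) applies. The duration $D$ of one run of the resulting device can be represented as
\begin{equation}
D=\Bigl\lceil\frac K{2|\theta_J|}+\frac12\Bigr\rceil\le\frac K{2\theta}+\frac32\ ,
\label{e:D}
\end{equation}
where $J$ is independent of $K$ and $\Pr(J=j)=p/\theta_j^2$.

The probability that the run aborts is the squared norm of ${\rm Im}\,Z$ for the measure $p\,\tau\,d\tau\,dy/2$. The imaginary part of the term $j=0$ in (\ref{e:Z2}) has squared norm $(p/\theta^2)\int_{-1}^1\sin^2(\theta y)\,dy/2\le\theta^2/3$. The other terms together have squared norm $1-p/\theta^2\le\theta^2/3$. By the triangle inequality, the run aborts with probability at most $4\theta^2/3$.

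A {\em round} consists of one run. On ``found'', the program register is measured and the result is returned. On ``abort'', a fresh copy of $\ket s$ is measured, and the program obtained is tested with one query and returned if successful. The search repeats rounds until one succeeds. The length $L$ and the failure probability $r$ of a round satisfy
\begin{equation}
L\le\frac K{2\theta}+\frac52\ ,\qquad
r\le\frac43\,\theta^2\cos^2\theta\le\min(0.51,\ 0.83\,\theta)\ ,
\label{e:round}
\end{equation}
because $\theta\cos\theta\le\theta(\pi/2-\theta)\le\pi^2/16$.

As $p\to0$, the first run succeeds and has $J=0$ with probability tending to one. So (\ref{e:D}) gives convergence in distribution. Round $i+1$ takes place with probability $r^i$, independently of its own length. Therefore
\begin{equation}
\E T^\alpha\le\frac{\E L^\alpha}{1-r}\quad(\alpha\le1)\ ,\qquad
\E T^\alpha\le\frac{\E L^\alpha}{(1-r^{1/\alpha})^\alpha}\quad(\alpha\ge1)\ ,
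\label{e:mom}
\end{equation}
by subadditivity and by Minkowski's inequality, respectively. Since $2L\sqrt p\le K+5\sqrt p$, the upper limit of $\E(2T\sqrt p)^\alpha$ is at most $\E K^\alpha$. Fatou's lemma supplies the lower limit, and (II) follows.

Can some other device be faster? Call $F:[0,\infty)\to[0,\infty)$ a {\em cost} if it is nondecreasing and left continuous. Put $F(\infty)=\sup F$ and
\begin{equation}
\Lambda(F)=\inf_\psi\E F(K)\ ,
\label{e:Lambda}
\end{equation}
where the infimum is over all apertures. Write $\E_M$ and $\Pr_M$ when $X$ is a uniformly random set of $M$ among $N$ programs.

\begin{quote}
{\bf (III)} {\em For every cost $F$, every $0<\delta\le1$ and every sequence of searches on $N$ programs,}
\begin{equation}
\liminf_{N\to\infty}\ \frac1{\ln N}\sum_{1\le M\le\delta N}\frac1M\,\E_MF\bigl(2T\sqrt{M/N}\bigr)\ \ge\ \Lambda(F)\ .
\label{e:lower}
\end{equation}
{\em The infimum (\ref{e:Lambda}) is attained.}
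\end{quote}

The weights in (\ref{e:lower}) sum to $1+o(1)$, so the bound also holds for the worst $X$ with $0<p\le\delta$. Logarithmic averaging over an unknown scale is familiar from classical online search \cite{krt}. Here it explains the two dimensions: $P_t$ is divisible by $p$, and what remains of $dp/p$ is the area element of a plane with radial coordinate $\sqrt p$.

First, it suffices to treat costs which are continuous and eventually constant. Every cost $F$ is an increasing limit of such costs $F_i$. Choose apertures $\psi_i$ which come within $1/i$ of $\Lambda(F_i)$. A subsequence converges weakly to some $\psi$ of squared norm $w\le1$, and the amplitudes converge pointwise and boundedly to the amplitude $h$ of $\psi$. For fixed $j$, the function $F_j(\infty)-F_j$ has compact support. So the mean of $F_j$ under $\psi_i$ tends to $\int_0^\infty F_j\,xh^2dx+(1-w)F_j(\infty)$. Using $F_i\ge F_j$ for $i\ge j$ and letting $j\to\infty$, one obtains
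\begin{equation}
\Lambda(F)\ge\lim_i\Lambda(F_i)\ge\int_0^\infty\! F\,xh^2dx+(1-w)F(\infty)\ge\Lambda(F)\ .
\end{equation}
This justifies the reduction. It also shows that $\psi/\sqrt w$ is a minimizer if $w>0$. If $w=0$, then $\Lambda(F)=F(\infty)$ and every aperture is a minimizer.

Assume, then, that $W=F(\infty)-F$ is continuous, nonincreasing and of compact support. Fix $\lambda>1$ and put $\mu_\lambda=\sup_\psi\E W(K/\lambda^2)$. The central estimate is that there is a $t_0$, depending only on $W$ and $\lambda$, such that
\begin{equation}
\int_0^1W(2t\sqrt p/\lambda)\,g(p)\,dp\le\lambda\mu_\lambda\int_0^1g(p)\,dp
\label{e:key}
\end{equation}
for all $t\ge t_0$ and all polynomials $g$ of degree at most $2t$ which are nonnegative on $[0,1]$.

To prove it, let $\omega=2\theta$, so that $2\,dp=\sin\omega\,d\omega$, and let $\sinc\omega=\omega^{-1}\sin\omega$. Write $g=A(\cos\omega)^2+\sin^2\!\omega\,B(\cos\omega)^2$ as in (\ref{e:norm}), and define, for all real $\omega$,
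\begin{gather}
G=g\,\sinc^4\omega=h_1^2+\omega^2h_2^2\ ,\\
h_1=A(\cos\omega)\sinc^2\omega\ ,\qquad h_2=B(\cos\omega)\sinc^3\omega\ .\nonumber
\end{gather}
As functions of $x=(t+2)\omega$, both $h_1$ and $h_2$ are even, real and entire, and satisfy (\ref{e:pw}). Hence the mean of $\widetilde W(\omega)=W((t+2)\omega/\lambda^2)$ with respect to either weight $\omega h_i^2$ on $(0,\infty)$, if that weight is nonzero, is at most $\mu_\lambda$. Multiplying a weight by the increasing function $\omega^2$ cannot raise the mean of a nonincreasing function. Consequently,
\begin{equation}
\int_0^\infty\widetilde W\,\omega G\,d\omega\le\mu_\lambda\int_0^\infty\omega G\,d\omega\ .
\label{e:k1}
\end{equation}
Since $g$ is even and $2\pi$-periodic in $\omega$,
\begin{equation}
\int_0^\infty\!\omega G\,d\omega
=\int_0^\pi\! g\sum_{j\in\mathbb Z}\frac{\sin^4\omega}{|\omega+2\pi j|^3}\,d\omega
\le\int_0^\pi\! g\sin\omega\,d\omega=2\int_0^1\!g\,dp\ ,
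\label{e:k2}
\end{equation}
by $\sin\omega\le|\omega+2\pi j|$ and the second identity in (\ref{e:unity}). Finally, the integrand on the left of (\ref{e:key}) vanishes unless $\omega=O(1/t)$. In that range, for large $t$, one has $(t+2)\omega\le2\lambda t\sqrt p$ and $\sinc^3\omega\ge1/\lambda$. Therefore $W(2t\sqrt p/\lambda)\,g\sin\omega\le\lambda\widetilde W\omega G$ on $[0,\pi]$. Together with (\ref{e:k1}) and (\ref{e:k2}), this gives (\ref{e:key}).

Now take any search on $N$ programs, with its polynomials $P_t$ from (\ref{e:kraft}). It cannot stop when $X$ is empty. So $P_t/p$ is a polynomial, namely
\begin{equation}
\frac{P_t(p)}p=\sum_{M=1}^N\frac{\beta_M(p)}M\,{\Pr}_M(T=t)\ ,\quad
\beta_M=M\binom NMp^{M-1}(1-p)^{N-M}\ .
\label{e:beta}
\end{equation}
The function $\beta_M$ is a beta probability density with mean $M/(N+1)$ and variance at most $M/N^2$. By Chebyshev's inequality, it gives mass $O(1/M)$ to $p>\lambda^2M/N$. For all other $p$, one has $W(2t\sqrt{M/N})\le W(2t\sqrt p/\lambda)$. Since $\sum M^{-2}$ converges,
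\begin{equation}
\sum_{M=1}^N\frac1M\E_MW\bigl(2T\sqrt{M/N}\bigr)
\le\sum_t\int_0^1W(2t\sqrt p/\lambda)\frac{P_t(p)}p\,dp+O(1)\ .
\label{e:sum}
\end{equation}
The terms with $t<t_0$ contribute $O(1)$, because polynomials of bounded degree which map $[0,1]$ into itself have bounded coefficients. To the other terms apply (\ref{e:key}), noting that $\sum_t\int_0^1P_t\,dp/p\le1+\ln N$ by (\ref{e:beta}). Thus (\ref{e:sum}) is at most $\lambda\mu_\lambda\ln N+O(1)$, with constants independent of the search. As $\lambda\to1$, uniform continuity of $W$ gives $\lambda\mu_\lambda\to F(\infty)-\Lambda(F)$. The terms with $M>\delta N$ have bounded total weight, so (\ref{e:lower}) follows. This proves (III).

Together, (II) and (III) show that {\em $\Lambda(F)$ is the exact optimum as $p\to0$, for every bounded cost and for every power $F(x)=x^\alpha$.}

For the mean, $\nu=\Lambda(x)$ is the lowest eigenvalue of $\sqrt{-\Delta}$ on functions vanishing outside the unit disc; the ground state is radial. Dyda, Kuznetsov and Kwa\'snicki \cite{dkk} computed $\nu=2.0061190327\pm3\cdot10^{-10}$. Up to scaling, the same Rayleigh quotient occurs in Vaaler's monotone one-delta problem \cite{chirre}. Taking the ground state as the aperture, (\ref{e:round}) and (\ref{e:mom}) give
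\begin{equation}
\E T\le\frac\nu{2\theta}+\frac{0.83\,\nu/2+5/2}{0.49}\le\frac{\nu}{2\sqrt p}+7\ ,\qquad\frac\nu2=1.0030595\ldots\ ,
\label{e:mean}
\end{equation}
for every code and {\em every} $p>0$. By (III), the constant $\nu/2$ cannot be lowered.

For the second moment, $\Lambda(x^2)$ is the lowest Dirichlet eigenvalue $j_{0,1}^2$ of the disc, where $j_{0,1}$ is the first zero of the Bessel function $J_0$. The optimal root mean square running time is therefore $j_{0,1}/(2\sqrt p)\approx1.2024/\sqrt p$.

For a deadline, let $F$ be the indicator function of $x>R$. The largest probability of detection within $R/(2\sqrt p)$ queries that one search can guarantee for all small $p$ is then $\max_\psi\Pr(K\le R)$. This is the largest fraction of light which a circular aperture can concentrate within radius $R$, a problem solved by Slepian \cite{slepian}. Since $h^2\le1/2$, it is at most $R^2/4$. For small $R$, this is about a quarter of the value $\sin^2R$ available when $p$ is known.

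The constants of Fang and Heunen fit into this picture. The aperture $\psi\propto(1-\rho^2)^\gamma$, with $\rho$ the radius and $\gamma>0$, has $h\propto J_{\gamma+1}(x)/x^{\gamma+1}$. The Weber--Schafheitlin integral \cite{watson} gives
\begin{equation}
\E K=\frac{\sqrt\pi\,(2\gamma+1)\,\Gamma(2\gamma)\,\Gamma(\gamma+1)^2}{\Gamma(\gamma+\frac12)^2\,\Gamma(2\gamma+\frac32)}\ .
\label{e:fh}
\end{equation}
With $b=4\gamma+2$, this is exactly the function $C(b)$ in their mean cost $C(b)/(2\sqrt p)$. Inside the disc, $\sqrt{-\Delta}\,\psi$ is a multiple of ${}_2F_1(\frac32,\frac12-\gamma;1;\rho^2)$ \cite{dyda}. If $\psi$ were the ground state, the coefficient of $\rho^2$ would force $\gamma=3/2$. But then the hypergeometric function is a polynomial and $\psi$ is not. Since (\ref{e:fh}) is continuous and diverges as $\gamma\to0$ and as $\gamma\to\infty$, it follows that $\inf_bC(b)>\nu$.

Each step $R_{\bf b}Q_{\bf a}$ is a single Grover iteration with controlled reflections, so the comparison also holds when iterations are counted, as in \cite{fh}. A small auxiliary system suffices to come close to (\ref{e:mean}). For a code of depth $k$ one has $p\ge n^{-k}$. Postpone every stop to the next time of the form $\lceil(1+\varepsilon)^i\rceil$, by adding the corresponding polynomials, and abort at a horizon $C_\varepsilon n^{k/2}$ chosen so that $r$ grows by at most $\varepsilon$. This multiplies the bound (\ref{e:mean}) by $1+O(\varepsilon)$ and adds $O(1)$. The construction in (I) then needs only $O_\varepsilon(k\ln n)$ auxiliary dimensions.

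Beyond fixing constants, (III) restricts the order of decay of the probability of non-detection. For classical sampling this probability is at most $e^{-pt}$, whatever $p$ may be. One might expect a quantum counterpart $Ce^{-ct\sqrt p}$, but there is none.

\begin{quote}
{\bf (IV)} {\em Let $\eta$ be continuous, concave, nondecreasing and unbounded on $[0,\infty)$, with $\eta(0)=0$. A search satisfying
$\Pr(2T\sqrt p>x)\le Ce^{-c\eta(x)}$ for some $c,C>0$, all codes, all $p>0$ and all $x$, exists if and only if}
\begin{equation}
\int_1^\infty\frac{\eta(x)}{x^2}\,dx<\infty\ .
\label{e:ingham}
\end{equation}
\end{quote}

Thus a tail $e^{-cx/\ln^2x}$ can be attained, whereas $e^{-cx/\ln x}$ cannot.

For necessity, note that the tail bound makes $\E F(2T\sqrt p)$ uniformly bounded for $F=e^{c\eta/2}$. By (III), some aperture has $\int_0^\infty Fxh^2dx<\infty$. The Fourier transform $h$ of a nonzero, compactly supported $L^2$ function satisfies $\int_1^\infty|\ln h^2|\,x^{-2}dx<\infty$ \cite{pw}. Now $c\eta/2\le Fh^2-\ln h^2$ gives (\ref{e:ingham}).

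For sufficiency, use Ingham's product \cite{ingham}. Let $x_m$ be the first point at which $\eta=m$. Then $\sum_{m\ge1}1/x_m=\int_0^\infty\lfloor\eta\rfloor x^{-2}dx$ is finite. Choose $m_0$ with $\sum_{m>m_0}e/x_m\le1/2$, and take
\begin{equation}
h(x)\propto\sinc^2(x/4)\prod_{m>m_0}\sinc(ex/x_m)\ .
\end{equation}
This function satisfies (\ref{e:pw}). Every factor with $x_m\le x$ has modulus at most $1/e$, so $h=O(x^{-2}e^{-\eta(x)})$ and $\E e^{\eta(K)}<\infty$.

In the search of (II), the rescaled length $Y=2L\sqrt p$ of a round is at most $K+5$. Since $\eta$ is subadditive, $\E e^{\eta(Y)}\le C_0$ uniformly in $p$. By H\"older's inequality and (\ref{e:round}), the expectation of $e^{c\eta(Y)}$ over the event that the round fails is at most $C_0^c\,0.51^{1-c}$. This is below $3/4$ for small $c$. Using subadditivity again and summing over the number of failed rounds gives $\E e^{c\eta(2T\sqrt p)}\le4C_0$. Markov's inequality completes the proof of (IV).

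The limits (III) and (IV) can be evaded if $p$ is revealed in advance. The mean $(\pi+2)/(8\sqrt p)$ is then attainable to leading order \cite{fh}, and no device does better.

\begin{quote}
{\bf (V)} {\em Let $0<p=M/N\le1/2$. Any device which names a member of $X$ without error whenever $|X|=M$ satisfies}
\begin{equation}
\E_MT\ge\frac{(\pi+2)(1-p)}{8\arcsin\sqrt p}\ .
\label{e:known}
\end{equation}
\end{quote}

The proof extends the angle arguments of \cite{zalka} by a potential which allows for stopping. Keep all measurement records coherently, and regard the branch which has not yet stopped as a vector valued function $\Psi(X)$, with squared norm $\E_M\|\Psi(X)\|^2$. Averaging over $X$ is the orthogonal projection onto the constant functions. Let $\sigma$ and $\sigma'$ be the squared norms of the constant part of $\Psi$ and of the remainder. The angle $\varphi\in[0,\pi/2]$ between $\Psi$ and the constants satisfies $\tan^2\varphi=\sigma'/\sigma$. With $\kappa=(\pi+2)/4$, define
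\begin{equation}
V=(\sigma+\sigma')\,\chi(\varphi)\ ,\qquad
\chi(\varphi)=\begin{cases}\kappa-\varphi\ ,&\varphi\le\pi/4\ ,\\ \cos^2\varphi\ ,&\varphi\ge\pi/4\ .\end{cases}
\end{equation}
The function $\chi$ is continuously differentiable, with $-1\le\chi'\le0$, and
\begin{equation}
\frac{\partial V}{\partial\sigma}=\chi-\frac{\chi'}2\tan\varphi\le\kappa\ ,\qquad
\frac{\partial V}{\partial\sigma'}=\chi+\frac{\chi'}2\cot\varphi\le0\ .
\label{e:dV}
\end{equation}
For $\varphi\ge\pi/4$ the two derivatives equal $1$ and $0$. For $\varphi\le\pi/4$ the first bound follows from $\tan\varphi\le2\varphi$. The second holds because $\kappa-\varphi-\frac12\cot\varphi$ increases to zero on $(0,\pi/4]$.

Free isometries do not change $V$. The average of the controlled query over $X$ is Hermitian, with eigenvalues $1$ and $1-2p=\cos2\theta\ge0$. A query therefore turns a constant function by at most $2\theta$ out of the space of constants. By the triangle inequality for angles, it increases $\varphi$ by at most $2\theta$. So query number $t+1$ lowers $V$ by at most $2\theta\Pr_M(T>t)$.

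Stopping removes mutually orthogonal components $\Phi_j$, one for each answer $j$, by projections which do not depend on $X$. This cannot increase $\sigma$ or $\sigma'$. Since $\Phi_j(X)=0$ unless $j\in X$, the Cauchy--Schwarz inequality gives $\|\E_M\Phi_j\|^2\le p\,\E_M\|\Phi_j\|^2$. By (\ref{e:dV}), $V$ drops by at most $\kappa p$ times the probability of that stop. Initially $V=\kappa$, and $V\to0$ if $\E_MT$ is finite. Hence $\kappa\le2\theta\,\E_MT+\kappa p$, which is (\ref{e:known}).

To summarize, the attenuation of parallel computational paths can be overcome at a cost which is now known exactly to leading order. On average it is $(\pi+2)/(8\sqrt p)$ queries if the total probability $p$ of the successful paths is known, and $\nu/(2\sqrt p)$ queries if it is not. Ignorance of $p$ thus costs a factor $4\nu/(\pi+2)\approx1.56$. It also costs the exponential decay of the probability of non-detection, for the same reason that a finite aperture cannot produce an exponentially confined diffraction pattern.

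\begin{thebibliography}{99}

\bibitem{svozil}
K. Svozil, {\sl Speedup in quantum computation is associated with attenuation of processing probability}, arXiv preprint (December 1994).

\bibitem{grover}
L. K. Grover, {\sl Phys. Rev. Lett.} {\bf 79}, 325 (1997);
G. Brassard, P. H{\o}yer, M. Mosca and A. Tapp, {\sl Quantum amplitude amplification and estimation}, arXiv:quant-ph/0005055.

\bibitem{bbht}
M. Boyer, G. Brassard, P. H{\o}yer and A. Tapp, {\sl Fortschr. Phys.} {\bf 46}, 493 (1998).

\bibitem{bbbv}
C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, {\sl SIAM J. Comput.} {\bf 26}, 1510 (1997).

\bibitem{zalka}
C. Zalka, {\sl Phys. Rev.} {\bf A 60}, 2746 (1999);
C. Dohotaru and P. H{\o}yer, {\sl Exact quantum lower bound for Grover's problem}, arXiv:0810.3647.

\bibitem{mizel}
A. Mizel, {\sl Critically damped quantum search}, arXiv:0810.0470.

\bibitem{senge}
S. Senge, {\sl LAIF: Autoresearch for the rest of us}, arXiv:2612.01141, Sec.~10.24.1.

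\bibitem{fh}
W. Fang and C. Heunen, {\sl Weakly measured loops for quantum amplitude amplification: oracle savings and adaptive search with unknown target probability}, arXiv:2609.39621.

\bibitem{hormander}
L. H\"ormander, {\sl The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1983), Theorem 7.3.1.

\bibitem{beals}
R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, {\sl J. ACM} {\bf 48}, 778 (2001).

\bibitem{qsp}
G. H. Low, T. J. Yoder and I. L. Chuang, {\sl Phys. Rev.} {\bf X 6}, 041067 (2016);
A. Gily\'en, Y. Su, G. H. Low and N. Wiebe, in {\sl Proc. 51st ACM Symposium on Theory of Computing} (2019), p.~193;
J. Haah, {\sl Quantum} {\bf 3}, 190 (2019).

\bibitem{szego}
G. Szeg\H{o}, {\sl Orthogonal Polynomials}, fourth edition (AMS, Providence, 1975), Secs.~1.2 and 1.21.

\bibitem{lewitan}
For Lewitan's method see L. H\"ormander, {\sl Math. Scand.} {\bf 3}, 21 (1955);
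for the transform, J. Zak, {\sl Phys. Rev. Lett.} {\bf 19}, 1385 (1967).

\bibitem{krt}
M.-Y. Kao, J. H. Reif and S. R. Tate, {\sl Inform. and Comput.} {\bf 131}, 63 (1996).

\bibitem{dkk}
B. Dyda, A. Kuznetsov and M. Kwa\'snicki, {\sl Eigenvalues of the fractional Laplace operator in the unit ball}, arXiv:1509.08533.

\bibitem{chirre}
A. Chirre, D. K. Dimitrov, E. Quesada-Herrera and M. Sousa, {\sl An extremal problem and inequalities for entire functions of exponential type}, arXiv:2304.05337;
E. Carneiro {\sl et al.}, {\sl Sharp embeddings between weighted Paley--Wiener spaces}, arXiv:2304.06442.

\bibitem{slepian}
D. Slepian, {\sl J. Opt. Soc. Am.} {\bf 55}, 1110 (1965). The one-dimensional analogue occurs in phase estimation; see M. Hayashi, {\sl Special functions in quantum phase estimation}, arXiv:2302.06899.

\bibitem{watson}
G. N. Watson, {\sl A Treatise on the Theory of Bessel Functions}, second edition (Cambridge University Press, Cambridge, 1944), Sec.~13.41.

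\bibitem{dyda}
B. Dyda, {\sl Fract. Calc. Appl. Anal.} {\bf 15}, 536 (2012).

\bibitem{pw}
R. E. A. C. Paley and N. Wiener, {\sl Fourier Transforms in the Complex Domain} (AMS, New York, 1934), Theorem XII.

\bibitem{ingham}
A. E. Ingham, {\sl J. London Math. Soc.} {\bf 9}, 29 (1934).

\end{thebibliography}
\end{document}
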